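\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}[1]{\Vert #1\Vert_{S_2}}
\newcommand{\op}[1]{\Vert #1\Vert_{S_\infty}}

\title{Estimation of arbitrary low-rank matrices in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $N$ noisy entries, or noisy linear functionals of the columns, of an unknown $m\times T$ matrix of rank $r$. Rohde and Tsybakov (2011) showed that the prediction rate $r\max(m,T)/N$ is attainable, up to a logarithm, without restricted isometry, incoherence or entries of constant size. Their estimator solves a nonconvex problem for which no efficient algorithm is known. We attain this rate, up to logarithmic factors, in polynomial time in both of their main examples: matrix completion under any product sampling distribution, and multi-task learning with any covariate distribution common to the tasks. The singular vectors and the condition number are arbitrary, and the size of the matrix and of the covariates enters only through a logarithm. The result follows from an oracle inequality which allows unknown rank, misspecification and noise with two moments. We also give evidence, in the form of a lower bound for low-degree polynomials, that the result fails when the covariate distribution may depend on the task.
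\end{abstract}

\section{Introduction}

In the trace regression model one observes
\begin{equation}\label{model}
Y_i=\tr(X_i'A^*)+\xi_i,\qquad i=1,\dots,N,
\end{equation}
where $A^*\in\R^{m\times T}$ is unknown, the masks $X_i$ are known, and the errors $\xi_i$ are centered with variance at most $\sigma^2$. Put $M=\max(m,T)$. We are concerned with column masks $X_i=x_ie_{t_i}'$, where $e_t$ is the $t$th canonical vector of $\R^T$, the indices $t_i$ are arbitrary, and $x_1,\dots,x_N$ are i.i.d.\ with an unknown law $\mu$ on $\R^m$. Two problems have this form.

(i) \textit{Matrix completion.} If $\mu$ is carried by the canonical basis, then $Y_i$ is a noisy entry of $A^*$. By conditioning on the column indices we cover every scheme in which row and column are drawn independently, in particular uniform sampling at random (USR).

(ii) \textit{Multi-task learning.} For general $\mu$, the columns of $A^*$ are the parameters of $T$ regression models. The number of observations per task may be much smaller than $m$.

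Rohde and Tsybakov (2011) studied the prediction error
\[
\hat d_{2,N}(\hat A,A^*)^2=\frac1N\sum_{i=1}^N\tr^2\bigl(X_i'(\hat A-A^*)\bigr).
\]
They proved that least squares with a Schatten-$p$ penalty, $p=1/\log(N/M)$, has error of order $(rM/N)\log(N/M)$ when $\rank(A^*)\le r$. They need only Gaussian noise, a bounded sampling operator and a polynomial bound on the norm of $A^*$. As they point out, this estimator is computationally hard. Their bound for the convex penalty $p=1$ requires restricted isometry, or else is proportional to the nuclear norm of $A^*$. This leaves open whether low rank alone can be exploited efficiently.

Later efficient methods reach the rate under additional assumptions. In matrix completion, Koltchinskii, Lounici and Tsybakov (2011), Negahban and Wainwright (2012) and Klopp (2014) obtain the order $\max(\sigma^2,a^2)\,rM(\log M)/N$, where $a$ bounds the entries. This is the desired rate only if no entry is much larger than the noise. Bounds proportional to $\sigma^2$, such as those of Chen et al.\ (2020), assume incoherent singular vectors. So does the theory of exact completion, from Cand\`es and Recht (2009) to the optimal sample sizes of Hariri (2026) and Yan et al.\ (2026). In multi-task learning, efficient methods assume a sub-Gaussian or nearly isometric design, together with bounded or sufficiently diverse task vectors; see Tripuraneni, Jin and Jordan (2021), Boursier, Konobeev and Flammarion (2022) and Ding, Du and Fang (2026).

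The closest work is that of Kelner et al.\ (2023), who make no structural assumption other than the rank. From about $rM^{1+o(1)}$ uniformly sampled entries, they recover a submatrix containing $99\%$ of the rows and columns. Their error bound is the Frobenius norm of the whole noise matrix. In model (\ref{model}) this is $\sigma^2$ per entry, and does not tend to zero with $N$.

Our results are as follows.
\begin{enumerate}
\item[(a)] We construct a polynomial-time estimator with prediction error $\sigma^2rM/N$, up to logarithmic factors, for every $\mu$ and every $A^*$ of rank $r$, subject only to polynomial bounds on their size. The rank need not be known (Theorem~\ref{th:pred}).
\item[(b)] The same rate holds at a new covariate, for the squared loss truncated at $\sigma^2$. Here we prove an oracle inequality, for an arbitrary regression function and noise with finite variance (Theorem~\ref{th:oracle}).
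\item[(c)] Without noise, we complete any matrix of rank $r$ to inverse polynomial accuracy, except on a proportion $rM/N$ of its entries, again up to logarithmic factors (Corollary~\ref{cor:mc}).
\item[(d)] Suppose that each task may use one of two Gaussian covariate laws, and let $r=1$, $m=T$ and $N\le m^{3/2-\alpha}$. Then consistent prediction solves a testing problem on which all polynomials of degree $m^\alpha$ fail (Theorem~\ref{th:low}).
\end{enumerate}
The powers of the logarithms are large, and we have not optimized them. We do not treat arbitrary deterministic masks, and (d) suggests that this is not possible.

It is instructive to compare (a) with sparse vector regression. There, an ill-conditioned design can prevent efficient sparse estimators from attaining the rate ``intrinsic dimension over sample size'' [Zhang, Wainwright and Jordan (2014)]. In low-rank multi-task learning no covariate law has this effect, as long as the tasks share it.

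Section~\ref{sec:prelim} gives the assumptions and defines a basic procedure, whose guarantee is stated in Section~\ref{sec:scheme}. The general upper bounds are derived in Section~\ref{sec:upper}, and specialized to the two examples in Sections~\ref{sec:mc} and~\ref{sec:mt}. Section~\ref{sec:lower} contains the lower bound. The concentration results are stated in Section~\ref{sec:stoch}, and the remaining proofs are in Sections~\ref{sec:proof} and~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

The Euclidean norm is $|\cdot|_2$, and the Frobenius and spectral norms are $\F{\cdot}$ and $\op{\cdot}$. Singular values $\sigma_k(\cdot)$ and eigenvalues $\lambda_k(\cdot)$ are in decreasing order, and are zero when $k$ exceeds the dimension. The columns of a matrix $W$ are $w_t$, and $W_J$ is obtained from $W$ by setting the columns outside $J$ to zero. We write $[W]_k$ for a best approximation of rank at most $k$ in Frobenius norm. The letter $C$ denotes absolute constants. Running times count arithmetic operations and singular value decompositions.

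If $\rank(L)\le k$ and $Z=L+Z_1+Z_2$, then
\begin{equation}\label{svd}
\F{[Z]_k-L}\le 2\F{Z_1}+2\sqrt{2k}\,\op{Z_2}.
\end{equation}
Indeed, $U=[Z]_k-L$ has rank at most $2k$, and $\F{Z-[Z]_k}\le\F{Z-L}$ gives $\F U^2\le2\tr(U'(Z_1+Z_2))$.

We use the matrix Bernstein inequality [Tropp (2012), Theorem 1.6] in the following form. Let $Z_i$ be independent random matrices with at most $M$ rows and columns. Suppose that $\op{Z_i}\le b$, and that $\sum\E Z_iZ_i'$ and $\sum\E Z_i'Z_i$ have spectral norm at most $w$. Then, for $\ell\ge\log(2M)$, with probability at least $1-e^{-13\ell}$,
\begin{equation}\label{bern}
\Bigl\Vert\sum_i(Z_i-\E Z_i)\Bigr\Vert_{S_\infty}\le C\bigl(\sqrt{w\ell}+b\ell\bigr).
\end{equation}

\subsection{The sampling scheme and the loss}\label{sec:sampling}

The indices $t_1,\dots,t_N$ are deterministic, and $n_t$ is the number of those equal to $t$. The pairs $(x_i,Y_i)$ are independent, and the law of each depends only on $t_i$. We write $\E_t$ and $\PP_t$ for a generic pair $(x,Y)$ of task $t$. Each $x_i$ has law $\mu$, and
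\begin{equation}\label{gen}
Y_i=f^*_{t_i}(x_i)+\xi_i,\qquad \E(\xi_i\mid x_i)=0,\qquad \E(\xi_i^2\mid x_i)\le\sigma^2,
\end{equation}
with known $\sigma>0$. A matrix $A$ defines the functions $f_{A,t}(x)=x'a_t$, so that (\ref{model}) is the case $f^*=f_{A^*}$. We normalize the covariates by
\begin{equation}\label{norm}
\int xx'\,d\mu\preceq I .
\end{equation}
No lower bound on this matrix and no higher moment is assumed. We fix an integer $\ell\ge\log(2MN)$ and put
\[
\AAA_\ell=\{A\in\R^{m\times T}:\F A\le\sigma e^\ell\}.
\]
If $\F{A^*}/\sigma$ is at most polynomial in $MN$, one can take $\ell$ of order $\log(MN)$. This remains true if (\ref{norm}) holds only after a polynomial rescaling.

We use the two pseudo-distances defined by
\[
d_2(f,g)^2=\sum_t\frac{n_t}N\int(f_t-g_t)^2\,d\mu,\qquad
d_\sigma(f,g)^2=\sum_t\frac{n_t}N\int\min\{(f_t-g_t)^2,\sigma^2\}\,d\mu .
\]
Outside the sample, truncation of the loss cannot be avoided: a matrix of rank one may consist of a single huge entry that is never observed.

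\subsection{The basic procedure}\label{sec:basic}

Let $W$ be a matrix, $J$ a set of columns and $\lambda,\eta>0$. To \textit{peel} $J$ for $W$, with ridge $\lambda$ and level $\eta$, is to repeat the following operation as long as possible: delete from $J$ one index $t$ such that
\[
w_t'(W_JW_J'+\lambda I)^{-1}w_t>\eta .
\]

The basic procedure receives an integer $r\ge1$, a set $\TT$ of tasks, and $n\le N$ observations from each of them. It returns a region $\Omega\subset\R^m$ and a matrix $\hat A$ with columns indexed by $\TT$. With a large absolute constant $C_0$, put
\begin{equation}\label{par}
q=\frac{C_0\ell^9rM}{n},\qquad K=3\ell,\qquad \eps=10^{-4},\qquad \kappa=\frac1{12\ell^2},\qquad \eta=\frac{3r\ell}{q}.
\end{equation}
If $n=0$ or $q\ge|\TT|$, return $\Omega=\R^m$ and $\hat A=0$. Otherwise form $9\ell^2$ disjoint batches, each with $n_0=\lfloor n/(9\ell^2)\rfloor$ observations of every task. Start from
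\[
\Omega=\R^m,\qquad J=\TT,\qquad Q=e^\ell I,\qquad \hat A=0,
\]
and perform rounds $j=0,\dots,K-1$. For $0\le j\le K$ let
\[
\gamma_j=4^{K-j+2}\sigma^2,\qquad \Delta_j^2=Kq\gamma_j/\eps^2 .
\]
In round $j$ we write $\gamma=\gamma_j$ and $\Delta=\Delta_j$, and set
\begin{equation}\label{par2}
v=M\sigma^2+5\Delta^2,\qquad \tau=10\ell v/\kappa,\qquad B^2=\tau\eta/\eps^4 .
\end{equation}
For an observation $(x,Y)$ of task $t$, let $z=Q^{-1/2}x$, and let $\psi$ be the projection of the residual $Y-x'\hat a_t$ onto $[-B,B]$. A round has four steps.

\medskip
\textit{Step 1: removal of tasks.} On a new batch, compute for each task the average of $\psi^2\one\{x\in\Omega\}$. Let $J_1$ be the set of $t\in J$ for which this average is at most $\gamma/2$.

\smallskip
\textit{Step 2: removal of covariates.} Put $k_s=\lfloor m2^{-s}\rfloor$ and $L=\lfloor\log_2m\rfloor+1$, so that $k_L=0$ and $L\le2\ell$. Starting from $\Omega^0=\Omega$, define
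\[
\Omega^{s+1}=\{x\in\Omega^s: z'\Pi_sz\le k_s/\kappa\},\qquad s=0,\dots,L-1 .
\]
Here $\Pi_0=I$, and for $s\ge1$, $\Pi_s$ is the orthogonal projector onto $k_s$ leading eigenvectors of
\[
\hat V_s=\frac1{n_0}\sum_i\psi_i^2\,\one\{x_i\in\Omega^s,\ t_i\in J_1\}\,z_iz_i',
\]
computed each time on a new batch. Let $\Omega_+=\Omega^L$.

\smallskip
\textit{Step 3: spectral update.} On a new batch, compute
\[
Z=\frac1{n_0}\sum_i\psi_i\,\one\{x_i\in\Omega_+,\ t_i\in J_1\}\,z_ie_{t_i}',\qquad
\hat\Sigma=\frac1{n_0|\TT|}\sum_i\one\{x_i\in\Omega_+\}\,z_iz_i' .
\]
Put $P=\hat\Sigma+\eps I$, $Q_+=Q^{1/2}PQ^{1/2}$ and $\tilde A=\hat A+Q^{-1/2}P^{-1}[Z]_{3r}$.

\smallskip
\textit{Step 4: rank reduction.} Let $W=Q_+^{1/2}\tilde A$. Peel $J_1$ for $W$ with ridge $\eps\Delta^2/r$ and level $r/(2Kq)$, and call the result $J_+$. Put $\hat A_+=Q_+^{-1/2}[W_{J_+}]_{2r}$.

\medskip
The next round starts from $(\Omega_+,J_+,Q_+,\hat A_+)$. In all, at most $K(L+1)\le9\ell^2$ batches are used. The matrix $Q$ stays positive definite, and $\rank(\hat A)\le2r$. The final region is described by at most $6\ell^2$ quadratic inequalities. The running time is polynomial in $m$, $T$, $n$ and $\ell$.

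\section{The scheme of the analysis}\label{sec:scheme}

The basic procedure learns almost all the tasks on half of the covariate distribution.

\begin{theorem}\label{th:basic}
Assume (\ref{gen}) and $\int xx'\,d\mu\preceq e^\ell I$. Suppose that some $A\in\AAA_\ell$ of rank at most $r$ satisfies
\[
\sum_{t\in\TT}\int(f_t^*-f_{A,t})^2\,d\mu\le\sigma^2q .
\]
Then, with probability at least $1-e^{-9\ell}$, the output satisfies $\mu(\Omega)\ge1/2$, and there is a set $G\subset\TT$ such that
\begin{equation}\label{basic}
|\TT\setminus G|\le C\ell^3q,\qquad
\sum_{t\in G}\int_\Omega\bigl(x'(\hat a_t-a_t)\bigr)^2\,d\mu\le C\ell\sigma^2q .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}. We show that at the start of round $j$ there is a set $G\subset J$, unknown to the procedure, for which
\begin{equation}\label{inv}
\int_\Omega xx'\,d\mu\preceq Q,\qquad |J\setminus G|\le jq,\qquad
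\F{Q^{1/2}(A-\hat A)_G}\le\Delta_j .
\end{equation}
Since $\Delta_{j+1}=\Delta_j/2$, the error decreases geometrically. In directions where $\Omega_+$ retains variance, this is due to the spectral update. In the other directions it is due to the shrinking of $Q$.

Several ingredients are borrowed. Kelner et al.\ (2023) alternate spectral updates with the removal of heavy rows and columns, and measure progress outside a small unknown set. Peeling is the outlier removal of Blum et al.\ (1998) and Dunagan and Vempala (2004). The former also repeat a learning algorithm on the discarded region, as we do in Section~\ref{sec:upper}. Step 2 is related to spectral filters for robust mean estimation [Diakonikolas et al.\ (2019), Dong, Hopkins and Li (2019)]. Truncated responses are used in trace regression by Fan, Wang and Zhu (2021).

Two difficulties call for new arguments. First, under a general $\mu$ a ``row'' $x$ is seen only once, so its error cannot be estimated. Lemma~\ref{lem:rows} shows that a logarithmic number of quadratic tests, applied to $x$ alone, can replace the removal of heavy rows. Second, each update multiplies the rank of the iterate, and the unknown set prevents a direct truncation. This growth causes the factor $M^{o(1)}$ in Kelner et al.\ (2023). Lemma~\ref{lem:rank} keeps the rank at $2r$.

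\begin{remark}
One truncation at the typical size of the entries would not work. Let $m=T=2^k$, and let $\varphi$ be the polynomial of degree $O(\sqrt k)$ that interpolates $(-1)^s$ at the integers within $C\sqrt k$ of $k/4$. The matrix $(\varphi(u'w))_{u,w\in\{0,1\}^k}$ has rank and entries at most $m^{o(1)}$, and equals the Hadamard matrix in $99\%$ of its positions; cf.\ Alman and Williams (2017). After truncation at level one, it is far in Frobenius norm from every matrix of rank $o(m)$. This is why the level $B$ starts high and is lowered gradually.
\end{remark}

\section{Upper bounds for an arbitrary covariate distribution}\label{sec:upper}

Define the oracle risk
\[
\mathcal R^*=\inf_{A\in\AAA_\ell}\Bigl\{d_2(f_A,f^*)^2+\sigma^2\max(1,\rank(A))\frac MN\Bigr\}.
\]

\begin{theorem}\label{th:oracle}
Assume (\ref{gen}) and (\ref{norm}). There is an estimator $\hat f$, depending only on the data, $\sigma$ and $\ell$, which can be computed and evaluated in time polynomial in $m$, $T$, $N$ and $\ell$, and which satisfies
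\[
d_\sigma(\hat f,f^*)^2\le C\ell^{15}\,\mathcal R^*
\]
with probability at least $1-e^{-\ell}$.
\end{theorem}

\begin{proof}
Call $r$ \textit{admissible} if some $A\in\AAA_\ell$ of rank at most $r$ satisfies $d_2(f_A,f^*)^2\le\sigma^2rM/N$. Every integer larger than an admissible one is admissible. We first construct an estimator $\hat f^{(r)}$ for each $r$, and then choose $r$.

\smallskip
\textit{Construction for a given $r$.} Tasks with $n_t=0$ do not enter the loss, and we estimate them by zero. Divide the others into at most $2\ell$ groups $\TT=\{t:n\le n_t<2n\}$, where $n$ is a power of two. Fix a group. From the first $\lfloor n_t/2\rfloor$ observations of each task, form $2\ell$ disjoint parts with $n_1=\lfloor n/(4\ell)\rfloor$ observations per task.

Let $U_1=\R^m$. At stage $s=1,\dots,2\ell$, keep the observations of part $s$ whose covariate lies in $U_s$. Let $n'$ be the smallest number kept for a task in $\TT$. Apply the basic procedure to the first $n'$ kept observations of each task, and obtain $(\Omega,\hat A)$. Put $\hat f^{(r)}_t(x)=x'\hat a_t$ for $x\in U_s\cap\Omega$, and $U_{s+1}=U_s\setminus\Omega$. On $U_{2\ell+1}$ put $\hat f^{(r)}_t=0$.

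\smallskip
\textit{Error for an admissible $r$.} Let $A$ be the corresponding matrix and $p_s=\mu(U_s)$. Call stage $s$ \textit{regular} if $p_sn_1\ge100\ell$. At a regular stage, conditionally on the earlier parts, Chernoff's bound gives
\[
p_sn_1/2\le n'\le2p_sn_1
\]
with probability at least $1-e^{-9\ell}$. Then $n'\le np_s\le16\ell n'$.

Condition also on which observations are kept. They are independent, and satisfy (\ref{gen}) with covariate law $\mu_s=\mu(\cdot\mid U_s)$. Since $p_s\ge1/N$, we have $\int xx'\,d\mu_s\preceq e^\ell I$. Moreover,
\[
\sum_{t\in\TT}\int(f_t^*-f_{A,t})^2\,d\mu_s\le\frac{\sigma^2rM}{np_s}\le\sigma^2q,
\qquad q=\frac{C_0\ell^9rM}{n'} .
\]
Thus Theorem~\ref{th:basic} applies. On its event $p_{s+1}\le p_s/2$. Each task outside $G$ has loss at most $\sigma^2$, so the contribution of $(U_s\cap\Omega)\times\TT$ to $Nd_\sigma(\hat f^{(r)},f_A)^2$ is at most
\[
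2np_s\cdot C\ell^3\sigma^2q\le C\ell^{13}\sigma^2rM .
\]

If all regular stages succeed, then by the halving of $p_s$ there is a first stage $s\le2\ell$ that is not regular. At this stage $np_s\le C\ell^2$, so all of $U_s\times\TT$ contributes at most $C\ell^2\sigma^2|\TT|$. Sum over the stages and groups, and use the triangle inequality. With probability at least $1-8\ell^2e^{-9\ell}$, we get
\begin{equation}\label{fixedr}
d_\sigma(\hat f^{(r)},f^*)^2\le C\ell^{15}\sigma^2rM/N .
\end{equation}

\smallskip
\textit{Choice of $r$.} We use the method of Lepski (1990), with $r$ running over the powers of two up to $2N$. Let $\mathcal H$ index the last $\lceil n_t/2\rceil$ observations of every task, which have not been used. Define the pseudo-distance
\[
\hat d_\sigma(f,g)^2=\frac1N\sum_{i\in\mathcal H}\min\{(f_{t_i}(x_i)-g_{t_i}(x_i))^2,\sigma^2\}.
\]
For fixed $f$ and $g$, the mean of $\hat d_\sigma^2$ lies between $d_\sigma^2/2$ and $d_\sigma^2$. By Chernoff's bound, each pair $(\hat f^{(r)},f^*)$ satisfies
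\begin{equation}\label{hold}
\tfrac14d_\sigma^2-C\ell\sigma^2/N\le\hat d_\sigma^2\le2d_\sigma^2+C\ell\sigma^2/N
\end{equation}
with probability at least $1-2e^{-9\ell}$.

There are at most $3\ell$ values of $r$. Hence, with probability at least $1-e^{-\ell}$, (\ref{hold}) holds for all of them and (\ref{fixedr}) for the admissible ones. The admissible ones then satisfy $\hat d_\sigma(\hat f^{(r)},f^*)\le\varrho_r$, where $\varrho_r^2=C_1\ell^{15}\sigma^2rM/N$ and $C_1$ is an absolute constant.

Let $\hat r$ be the smallest $r$ such that $\hat d_\sigma(\hat f^{(r)},\hat f^{(r')})\le2\varrho_{r'}$ for all $r'>r$, and set $\hat f=\hat f^{(\hat r)}$. If $\mathcal R^*<\sigma^2$, the smallest admissible power of two, $r_*$, is at most $2N\mathcal R^*/(\sigma^2M)\le2N$. The triangle inequality gives $\hat r\le r_*$, and then $\hat d_\sigma(\hat f,f^*)\le3\varrho_{r_*}$. Therefore
\begin{equation}\label{emp}
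\hat d_\sigma(\hat f,f^*)^2\le C\ell^{15}\mathcal R^* .
\end{equation}
This is trivial if $\mathcal R^*\ge\sigma^2$. The theorem now follows from (\ref{hold}).
\end{proof}

For the prediction error no truncation is needed, because $Y_i$ itself reveals a gross error at $x_i$.

\begin{theorem}\label{th:pred}
Consider model (\ref{model}) with the column masks of Section~\ref{sec:sampling}. Let the $\xi_i$ be i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of the masks. Assume (\ref{norm}) and $A^*\in\AAA_\ell$. There is a polynomial-time estimator $\hat A$, depending only on the data, $\sigma$ and $\ell$, such that with probability at least $1-3e^{-\ell}$,
\begin{equation}\label{pred}
\hat d_{2,N}(\hat A,A^*)^2\le C\ell^{16}\,\frac{\sigma^2rM}{N},\qquad r=\max(1,\rank(A^*)).
\end{equation}
On the same event, for all $0<p\le1$,
\begin{equation}\label{predp}
\hat d_{2,N}(\hat A,A^*)^2\le C\ell^{16}\Bigl\{\Bigl(\frac{\sigma^2M}N\Bigr)^{1-p/2}\sum_k\sigma_k(A^*)^p+\frac{\sigma^2M}N\Bigr\}.
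\end{equation}
\end{theorem}

\begin{proof}
Compute the estimator of Theorem~\ref{th:oracle} twice, the second time with the observations in reverse order. The two sets $\mathcal H$ cover the sample. Let $\tilde\theta_i$ be the prediction at $(x_i,t_i)$ from a run with $i\in\mathcal H$, and let $\theta_i=\tr(X_i'A^*)$. By (\ref{emp}), with probability at least $1-2e^{-\ell}$,
\[
\frac1N\sum_i\min\{(\tilde\theta_i-\theta_i)^2,\sigma^2\}\le C\ell^{15}\mathcal R^* .
\]

Let $\hat\theta_i$ be the projection of $\tilde\theta_i$ onto $[Y_i-2\sigma\sqrt\ell,\,Y_i+2\sigma\sqrt\ell]$. With probability at least $1-2Ne^{-2\ell}\ge1-e^{-\ell}$, each of these intervals contains $\theta_i$. Then
\[
(\hat\theta_i-\theta_i)^2\le\min\{(\tilde\theta_i-\theta_i)^2,16\ell\sigma^2\}.
\]
Let $\hat A$ be an unconstrained least squares fit to the responses $\hat\theta_i$. Its fitted values are the projection of $\hat\theta$ onto a subspace containing $\theta$. Hence $\hat d_{2,N}(\hat A,A^*)^2\le C\ell^{16}\mathcal R^*$.

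Taking $A=A^*$ in $\mathcal R^*$ gives (\ref{pred}). For (\ref{predp}), let $A$ keep the singular values of $A^*$ above $\sigma\sqrt{M/N}$. Then use $d_2(f_A,f_{A^*})\le\F{A-A^*}$ and $\min(a^2,b^2)\le a^pb^{2-p}$.
\end{proof}

\begin{remark}
Up to logarithmic factors and the term $\sigma^2M/N$ in (\ref{predp}), these are the rates that Rohde and Tsybakov (2011), Theorems 3 and 4(ii), obtain with nonconvex penalties. Our matrix $\hat A$ need not have small rank. The predictor $\hat f$ is piecewise linear: it has at most $C\ell^2$ pieces, each given by a matrix of rank at most $2\hat r$.
\end{remark}

\section{Upper bounds for noisy matrix completion}\label{sec:mc}

Suppose that the observed positions are i.i.d., and that position $(k,t)$ has probability $\pi_k\nu_t$. The probability vectors $\pi$ and $\nu$ are arbitrary and unknown. The errors are i.i.d., centered, independent of the positions, and have variance at most $\sigma^2$.

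\begin{corollary}[Matrix completion]\label{cor:mc}
Let $A^*\in\AAA_\ell$ have rank at most $r$, where $r\ge1$.

\textup{(i)} There is a polynomial-time estimator $\check A$ such that, with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{mc}
\sum_{k,t}\pi_k\nu_t\min\{(\check a_{kt}-a^*_{kt})^2,\sigma^2\}\le C\ell^{15}\,\frac{\sigma^2rM}N .
\end{equation}

\textup{(ii)} If the errors are $\mathcal N(0,\sigma^2)$, then (\ref{pred}) and (\ref{predp}) hold with probability at least $1-3e^{-\ell}$.
\end{corollary}

\begin{proof}
Condition on the column indices. The second moment matrix of the covariates is $\operatorname{diag}(\pi)\preceq I$, so Theorem~\ref{th:pred} gives (ii).

For (i), let $\check a_{kt}$ be the value of $\hat f_t$ at the $k$th canonical vector. By Chernoff's bound, with probability at least $1-e^{-\ell}$ we have $\nu_t\le(2n_t+16\ell)/N$ for all $t$. The left-hand side of (\ref{mc}) is then at most $2d_\sigma(\hat f,f^*)^2+16\ell\sigma^2T/N$, and Theorem~\ref{th:oracle} applies.
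\end{proof}

Under USR, the rate in (\ref{mc}) is optimal up to the logarithmic factor, already for matrices with entries bounded by $\sigma$; see Koltchinskii, Lounici and Tsybakov (2011).

Without noise, $\sigma$ is an accuracy that we are free to choose. By (\ref{mc}), the positions with error at least $\sigma$ have total probability at most $C\ell^{15}rM/N$. For example, $N=C\ell^{15}rM$ uniformly sampled entries suffice to compute $99\%$ of the entries to accuracy $e^{-\ell}$, for any matrix of rank $r$ with $\F{A^*}\le1$.

\section{Upper bounds for multi-task learning}\label{sec:mt}

Let every task have $n$ observations, so that $N=nT$.

\begin{corollary}[Multi-task learning]\label{cor:mt}
Assume (\ref{gen}) and (\ref{norm}), with $f^*=f_{A^*}$ for a matrix $A^*\in\AAA_\ell$ of rank at most $r$, where $r\ge1$.

\textup{(i)} With probability at least $1-e^{-\ell}$,
\[
d_\sigma(\hat f,f^*)^2\le C\ell^{15}\sigma^2\Bigl(\frac rn+\frac{rm}{nT}\Bigr).
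\]
Under the noise assumption of Theorem~\ref{th:pred}, the same bound with $\ell^{16}$ holds for $\hat d_{2,N}(\hat A,A^*)^2$, with probability at least $1-3e^{-\ell}$.

\textup{(ii)} Suppose in addition that $\int_\Omega xx'\,d\mu\succeq c_1\int xx'\,d\mu$ whenever $\mu(\Omega)\ge1/2$. Then, with probability at least $1-e^{-9\ell}$, the basic procedure returns a matrix of rank at most $2r$ such that
\[
\frac1T\sum_{t\in G}\int\bigl(x'(\hat a_t-a_t^*)\bigr)^2\,d\mu\le\frac{C\ell^{10}}{c_1}\,\frac{\sigma^2rM}{nT}
\]
for a set $G$ that omits at most a proportion $C\ell^{12}rM/(nT)$ of the tasks.
\end{corollary}

Part (i) is a special case of Theorems~\ref{th:oracle} and~\ref{th:pred}, and part (ii) follows from (\ref{basic}). The condition in (ii) holds with an absolute constant $c_1$ for every centered Gaussian law.

When $T\ge m$, the rate in (i) is $\sigma^2r/n$ up to logarithms. This is the rate of least squares when the column space of $A^*$ is known. It is attained even when that space cannot be estimated, since there is no lower bound on $\sigma_r(A^*)$.

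\section{A computational lower bound}\label{sec:lower}

We now examine the assumption that the tasks share one covariate law. Fix $0<\alpha\le1/4$, and let $T=m$ and $n=\lfloor m^{1/2-\alpha}\rfloor$. The data are $T$ groups of $n$ vectors in $\R^{m+1}$. Under $\PP_0$ they are i.i.d.\ standard Gaussian. Under $\PP_1$, we draw $u$ uniformly from $\{\pm(m+1)^{-1/2}\}^{m+1}$ and independent uniform signs $s_1,\dots,s_T$. Given these, the vectors are independent, and those in group $t$ have law $\mathcal N(0,I+s_tuu')$.

Write each vector as $(\sqrt2\,x,Y)$. In this section, the integral for task $t$ in $d_\sigma$ is taken under the covariate law of that task.

\begin{theorem}[Task-dependent covariates]\label{th:low}
\textup{(i)} Under $\PP_1$, given $u$ and the signs, each task has one of two covariate laws, and both satisfy (\ref{norm}). Model (\ref{gen}) holds with $\sigma^2=2$ and $f^*=f_{A^*}$, where $\rank(A^*)=1$ and $\F{A^*}\le\sigma m$.

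\textup{(ii)} Suppose that an estimator using $n-1$ observations per task satisfies $\PP_1(d_\sigma(\hat f,f^*)^2\le10^{-3})\to1$ as $m\to\infty$. Then $T$ evaluations of $\hat f$ give a test of $\PP_0$ against $\PP_1$ whose errors tend to zero.

\textup{(iii)} For large $m$, every polynomial $F$ of the data of degree at most $m^\alpha$ satisfies
\[
(\E_{\PP_1}F-\E_{\PP_0}F)^2\le Cm^{-\alpha}\operatorname{Var}_{\PP_0}(F).
\]
\end{theorem}

\begin{proof}
(i) Write $u=(w,u_0)$. Gaussian conditioning gives $a_t^*=\sqrt2\,s_tu_0w/(1+s_t|w|_2^2)$, which has norm at most $\sqrt{2m}$. The conditional variance of $Y$ is at most 2, and it is zero if $s_t=-1$.

(ii) Consider the proportion of tasks whose remaining observation satisfies $|Y-\hat f_t(x)|\le0.1$. Under $\PP_0$ it is at most $0.08+o_P(1)$. Under $\PP_1$, a proportion $1/2+o_P(1)$ of the tasks is noiseless. By Markov's inequality, on the event $d_\sigma^2\le10^{-3}$ the probability that $|\hat f_t(x)-f_t^*(x)|>0.1$ is at most $0.1$ on average over $t$. So the proportion is at least $0.4-o_P(1)$, and we reject when it exceeds $1/4$.

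(iii) Let $h_k$ be the orthonormal Hermite polynomials. Expectation under $\mathcal N(0,I+suu')$, as a functional on polynomials in $L_2(\mathcal N(0,I))$, is represented by the formal series
\[
\sum_k s^k2^{-k}\binom{2k}{k}^{1/2}h_{2k}(u'\,\cdot).
\]
For two pairs $(u,s)$ and $(\tilde u,\tilde s)$ with $\rho=u'\tilde u$, the inner product of these series is the power series of $(1-s\tilde s\rho^2)^{-1/2}$. The power of $\rho$ records the Hermite degree. Taking products over a group and averaging over the signs gives
\[
\phi(\rho)=\tfrac12\bigl\{(1-\rho^2)^{-n/2}+(1+\rho^2)^{-n/2}\bigr\}.
\]
Let $D=\lfloor m^\alpha\rfloor\le n$. The squared norm of $F\mapsto\E_{\PP_1}F$ on polynomials of degree at most $D$ is therefore the expectation, over independent $u$ and $\tilde u$, of the series $\phi(\rho)^T$ truncated at degree $D$.

Only the powers $\rho^{4k}$ occur in $\phi$. For $4k\le D$, their coefficients are at most $n^{2k}/(2k)!\le(n^2/2)^k/k!$. Also $\E\rho^{4k}\le(4k-1)!!\,m^{-2k}\le(2k/m)^{2k}$. After removing the constant term, the squared norm is at most
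\[
\sum_{1\le k\le D/4}\frac{(Tn^2/2)^k}{k!}\Bigl(\frac{2k}m\Bigr)^{2k}
\le\sum_{k\ge1}\Bigl(\frac{eTn^2D}{2m^2}\Bigr)^k\le Cm^{-\alpha}.\qedhere
\]
\end{proof}

\begin{remark}
Here $rM/N=1/n$ is polynomially small. An extension of Theorem~\ref{th:oracle} to task-dependent laws would thus give an efficient test for a problem on which low-degree polynomials fail. This is evidence of hardness in the sense of Bandeira, Kunisky and Wein (2020), whose calculation for the spiked Wishart model we have adapted. It is not a lower bound for all algorithms. Kelner et al.\ (2024) use a negative spike in a similar way for sparse regression.
\end{remark}

\section{Control of the stochastic terms}\label{sec:stoch}

We work under the assumptions of Theorem~\ref{th:basic}, with $q<|\TT|$. Fix a round at whose start (\ref{inv}) holds. Each lemma is conditional on the batches used before the corresponding step, and assumes the conclusions of the preceding lemmas. The proofs are in Section~\ref{sec:lemmas}. Put
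\[
c_t=\E_t\bigl(\psi^2\one\{x\in\Omega\}\bigr),\qquad
R(x)=\sum_{t\in J_1}\E_t(\psi^2\mid x),\qquad
\Sigma=\int_{\Omega_+}zz'\,d\mu .
\]
By (\ref{inv}), $\Sigma\preceq\int_\Omega zz'\,d\mu\preceq I$.

\begin{lemma}[Removal of tasks]\label{lem:cols}
With probability at least $1-e^{-13\ell}$,
\[
\max_{t\in J_1}c_t\le\gamma,\qquad |J\setminus J_1|\le C\ell q,\qquad \int_\Omega R\,d\mu\le v .
\]
\end{lemma}

\begin{lemma}[Removal of covariates]\label{lem:rows}
We have $\mu(\Omega\setminus\Omega_+)\le1/(2K)$. With probability at least $1-(L-1)e^{-13\ell}$,
\[
\int_{\Omega_+}R(x)\,zz'\,d\mu\preceq\tau I .
\]
\end{lemma}

\begin{lemma}[Spectral update]\label{lem:Z}
With probability at least $1-2e^{-13\ell}$,
\[
\sqrt r\,\op{Z-\E Z}\le\eps\Delta,\qquad \op{\hat\Sigma-\Sigma}\le\eps .
\]
\end{lemma}

Lemma~\ref{lem:rows} does not say that $R$ is bounded on $\Omega_+$. It implies that the covariates with large $R$ have small second moment in every direction, and this is all we need.

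\section{Proof of Theorem~\ref{th:basic}}\label{sec:proof}

\subsection*{Preliminaries}

We need two deterministic lemmas. The first is the determinant argument of Dunagan and Vempala (2004), with a ridge.

\begin{lemma}\label{lem:peel}
Let $\rank(W)\le k$. Peeling $J$ for $W$ with ridge $\lambda$ and level $\eta$ deletes at most $(k/\eta)\log(1+\F{W_J}^2/\lambda)$ indices.
\end{lemma}

\begin{proof}
The quantity $\det(I+W_JW_J'/\lambda)$ is initially at most $(1+\F{W_J}^2/\lambda)^k$, and is always at least one. Deleting $t$ multiplies it by $1-w_t'(W_JW_J'+\lambda I)^{-1}w_t\le e^{-\eta}$.
\end{proof}

The second shows that, after peeling, a small set of columns cannot add much to the approximate rank.

\begin{lemma}\label{lem:rank}
Let $\rank(W)\le5r$, and suppose that $w_t'(W_JW_J'+\lambda I)^{-1}w_t\le\eta$ for all $t\in J$. Let $G\subset J$ satisfy $\eta|J\setminus G|\le r/2$ and $\F{W_G-[W_G]_r}\le\delta$. Then
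\[
\F{W_J-[W_J]_{2r}}^2\le2\delta^2+3r\lambda .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=W_JW_J'+\lambda I$. The matrix $\Gamma^{-1/2}W_{J\setminus G}W_{J\setminus G}'\Gamma^{-1/2}$ has trace at most $r/2$, so at most $r$ of its eigenvalues exceed $1/2$. Hence $|W_{J\setminus G}'y|_2^2\le y'\Gamma y/2$ for all $y$ in a subspace of codimension at most $r$. On this subspace,
\[
|W_J'y|_2^2\le2|W_G'y|_2^2+\lambda|y|_2^2 .
\]
The Courant--Fischer theorem gives $\sigma_{k+r}(W_J)^2\le2\sigma_k(W_G)^2+\lambda$ for all $k$. It remains to sum over $r<k\le4r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basic}]
If $q\ge|\TT|$, take $G=\varnothing$. Otherwise we prove (\ref{inv}) by induction, regarding $A$ as a matrix with columns indexed by $\TT$.

Since $q\ge1/N\ge e^{-\ell}$, we have $\Delta_0\ge8^\ell\sigma\sqrt q\ge\sigma e^{3\ell/2}$. So (\ref{inv}) holds for $j=0$ with $G=\TT$.

Assume (\ref{inv}) for some $j<K$, and work on the events of Lemmas~\ref{lem:cols}--\ref{lem:Z}. Put $H=Q^{1/2}(A-\hat A)$, which has rank at most $3r$, and $g_t=f_t^*-f_{A,t}$. The residual of task $t$ is
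\begin{equation}\label{res}
Y-x'\hat a_t=z'h_t+g_t(x)+\xi .
\end{equation}

\textit{The new exceptional columns.} For the analysis only, peel $G\cap J_1$ for $H$, with ridge $\Delta^2/m$ and the level $\eta$ of (\ref{par}). Call the result $G_1$. By Lemma~\ref{lem:peel}, at most $3r\log(1+m)/\eta\le q$ indices are deleted. Therefore
\begin{equation}\label{bad}
|J_1\setminus G_1|\le(j+1)q\le Kq .
\end{equation}
By the Cauchy--Schwarz inequality, for every $z$,
\begin{equation}\label{flat}
\max_{t\in G_1}(z'h_t)^2\le\eta\bigl(|H_{G_1}'z|_2^2+\Delta^2|z|_2^2/m\bigr).
\end{equation}

\textit{The bias of truncation.} We claim that
\begin{equation}\label{bias}
\F{\E Z-\Sigma H_{G_1}}\le5\eps\Delta .
\end{equation}
We shall use that, for any set $U$ and function $b$,
\begin{equation}\label{bessel}
\Bigl|\int_Uz\,b\,d\mu\Bigr|_2^2\le\Bigl\Vert\int_Uzz'\,d\mu\Bigr\Vert_{S_\infty}\int_Ub^2\,d\mu .
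\end{equation}
The columns of $\E Z$ outside $J_1$ vanish. By (\ref{bessel}), Lemma~\ref{lem:cols} and (\ref{bad}), those in $J_1\setminus G_1$ have total squared norm at most $Kq\gamma=\eps^2\Delta^2$.

For $t\in G_1$, the $t$th column of $\E Z-\Sigma H$ is $\int_{\Omega_+}z\,b_t\,d\mu$, where $b_t(x)=\E_t(\psi\mid x)-z'h_t$. Let $p_t(x)=\PP_t(|Y-x'\hat a_t|>B\mid x)$. Truncation changes the residual only on this event, and by at most its absolute value. So (\ref{res}) and (\ref{gen}) give
\[
|b_t|\le2|g_t|+\sigma\sqrt{p_t}+|z'h_t|\,p_t .
\]
Also $\sum_{t\in J_1}p_t(x)\le R(x)/B^2$.

Let $\Lambda=\{x\in\Omega_+:R(x)>\tau/\eps^2\}$. On $\Omega_+$, write $b_t$ as a sum of four functions, bounded in absolute value by
\[
2|g_t|,\qquad \sigma\sqrt{p_t},\qquad |z'h_t|\,p_t\one_{\Lambda^c},\qquad |z'h_t|\one_\Lambda .
\]
We bound the Frobenius norms of the four resulting matrices by (\ref{bessel}).
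\begin{itemize}
\item The first is at most $2\sigma\sqrt q$, by the assumption of the theorem.
\item The second is at most $\sigma\sqrt v/B\le\sigma/\sqrt\eta\le\sigma\sqrt q$, by Lemma~\ref{lem:cols}.
\item On $\Omega_+\setminus\Lambda$ we have $\sum_tp_t\le\tau/(\eps^2B^2)=\eps^2/\eta$. By (\ref{flat}),
\[
\sum_{t\in G_1}(z'h_t)^2p_t^2\le\eps^2\bigl(|H_{G_1}'z|_2^2+\Delta^2|z|_2^2/m\bigr).
\]
Integrating, we see that the third is at most $\sqrt2\,\eps\Delta$.
\item By Lemma~\ref{lem:rows}, $\int_\Lambda zz'\,d\mu\preceq\eps^2I$. So the fourth is at most $\eps\Delta$.
\end{itemize}
Since $\eps^2\Delta^2=Kq\gamma\ge48\sigma^2q$, the first two bounds add up to less than $\eps\Delta$. This proves (\ref{bias}).

\smallskip
\textit{Contraction.} The matrix $\Sigma H_{G_1}$ has rank at most $3r$. By (\ref{svd}), (\ref{bias}) and Lemma~\ref{lem:Z},
\begin{equation}\label{Zerr}
\F{[Z]_{3r}-\Sigma H_{G_1}}\le(10+2\sqrt6)\eps\Delta\le15\eps\Delta .
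\end{equation}
Moreover $P\succeq\eps I$ and $0\preceq P-\Sigma\preceq2\eps I$. In particular $\int_{\Omega_+}xx'\,d\mu\preceq Q_+$, which is the first part of (\ref{inv}).

For every matrix $U$ we have $\F{Q_+^{1/2}U}=\F{P^{1/2}Q^{1/2}U}$. By the definition of $\tilde A$,
\[
P^{1/2}Q^{1/2}(A-\tilde A)=P^{-1/2}\bigl\{(P-\Sigma)H+\Sigma H-[Z]_{3r}\bigr\}.
\]
Restricting to the columns in $G_1$, we obtain
\begin{equation}\label{contr}
\F{Q_+^{1/2}(A-\tilde A)_{G_1}}\le\eps^{-1/2}(2\eps+15\eps)\Delta=17\sqrt\eps\,\Delta .
\end{equation}

\textit{Rank reduction.} Let $G_+=G_1\cap J_+$. By (\ref{bad}), $|J_+\setminus G_+|\le(j+1)q$, which is the second part of (\ref{inv}).

The matrix $W$ has rank at most $5r$. By (\ref{contr}), $W_{G_+}$ is within $\delta=17\sqrt\eps\,\Delta$ of a matrix of rank at most $r$. Thus Lemma~\ref{lem:rank} applies to $J_+$ and $G_+$, with ridge $\eps\Delta^2/r$ and level $r/(2Kq)$. It gives
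\[
\F{W_{J_+}-[W_{J_+}]_{2r}}\le\sqrt{581\eps}\,\Delta\le25\sqrt\eps\,\Delta .
\]
Together with (\ref{contr}), this yields
\[
\F{Q_+^{1/2}(A-\hat A_+)_{G_+}}\le42\sqrt\eps\,\Delta\le\Delta/2 ,
\]
and the induction is complete. The total probability of failure is at most $K(L+2)e^{-13\ell}\le e^{-9\ell}$.

\smallskip
\textit{What has been removed.} By Lemma~\ref{lem:rows}, the final region has measure at least $1/2$. Step 1 removes at most $C\ell q$ tasks per round.

For Step 4, (\ref{Zerr}) gives $\F{[Z]_{3r}}\le2\Delta$, so that
\[
\F{Q_+^{1/2}\hat A_+}\le\F W\le2\F{Q^{1/2}\hat A}+200\Delta_0 .
\]
By induction, $\F W\le200\cdot2^K\Delta_0\le200\cdot4^K\Delta$ in every round. Since $q<M$, we also have $r\le n\le e^\ell$. By Lemma~\ref{lem:peel}, Step 4 removes at most
\[
10Kq\log\bigl(1+r\F W^2/(\eps\Delta^2)\bigr)\le C\ell^2q
\]
tasks per round. After $K$ rounds, $|\TT\setminus G|\le C\ell^3q$. Finally, (\ref{inv}) with $j=K$ bounds the sum in (\ref{basic}) by $\Delta_K^2\le C\ell\sigma^2q$.
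\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

In this section the constants $C$ do not depend on $C_0$, which is then chosen large enough. Since $q<|\TT|\le M$, we have $n>C_0\ell^9$ and $n_0\ge n/(18\ell^2)$. Hence
\begin{equation}\label{omega}
\omega:=\frac{rM}{n_0q}\le\frac{18}{C_0\ell^7}.
\end{equation}
From (\ref{par}), (\ref{par2}), $\sigma^2\le\gamma/16$ and $q<M$ we obtain
\begin{equation}\label{sizes}
v\le C\ell M\gamma,\qquad \tau\le C\ell^4M\gamma,\qquad
B^2\le\frac{C\ell^4rv}{q}\le C\ell^5n_0\omega\gamma .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cols}]
The statistic of Step 1 is an average of $n_0$ independent variables in $[0,B^2]$ with mean $c_t$. By Chernoff's bound, a task with $c_t>\gamma$ is kept, or a task with $c_t\le\gamma/4$ is removed, with probability at most $\exp(-n_0\gamma/(12B^2))$. By (\ref{omega}) and (\ref{sizes}), $n_0\gamma/B^2\ge C_0\ell^2/C$. So, with probability at least $1-e^{-13\ell}$, this happens to no task. The first claim follows.

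By (\ref{res}) and (\ref{inv}), for $t\in G$ we have $c_t\le\sigma^2+\beta_t$, where
\[
\beta_t=2|h_t|_2^2+2\int g_t^2\,d\mu,\qquad \sum_{t\in G}\beta_t\le2\Delta^2+2\sigma^2q\le4\Delta^2 .
\]
A removed task of $G$ has $c_t>\gamma/4$, and hence $\beta_t>\gamma/8$. There are at most $32\Delta^2/\gamma=32Kq/\eps^2$ such tasks. Since $|J\setminus G|\le Kq$, the second claim follows. Finally,
\[
\int_\Omega R\,d\mu=\sum_{t\in J_1}c_t\le M\sigma^2+4\Delta^2+Kq\gamma\le v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
We have $\int_\Omega z'\Pi_sz\,d\mu\le k_s$. By Markov's inequality each test removes measure at most $\kappa$, and $L\kappa\le1/(2K)$.

Put $\tau_0=v/\kappa$ and $V_s=\int_{\Omega^s}R\,zz'\,d\mu$. These matrices decrease with $s$. For $s\ge1$, $V_s$ is the conditional mean of $\hat V_s$, and $|z|_2^2\le m/\kappa$ on $\Omega^s$.

Multiply the summands of $\hat V_s$ on both sides by $(V_s+\tau_0I)^{-1/2}$. The resulting matrices are positive semidefinite, and their means add up to at most $I$. By (\ref{omega}) and (\ref{sizes}), their norms are at most
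\[
b=\frac{B^2m}{n_0v}\le C\ell^4\omega\le\frac C{C_0\ell^3}.
\]
So (\ref{bern}) applies with $w=b$. With the stated probability, for $1\le s<L$ and $\zeta=1/(8\ell)$,
\begin{equation}\label{rel}
(1-\zeta)(V_s+\tau_0I)\preceq\hat V_s+\tau_0I\preceq(1+\zeta)(V_s+\tau_0I).
\end{equation}

Let $y_s=\lambda_{k_s+1}(V_s)+\tau_0$. Then $y_0=\tau_0$ and $y_L=\op{V_L}+\tau_0$. Write $\Pi_s^\perp=I-\Pi_s$. By (\ref{rel}) and the choice of $\Pi_s$,
\[
\op{\Pi_s^\perp V_s\Pi_s^\perp}+\tau_0\le\frac{1+\zeta}{1-\zeta}\,y_s .
\]
This also holds for $s=0$, where $\Pi_0^\perp=0$. Now decompose
\[
V_{s+1}=V_{s+1}^{1/2}\Pi_sV_{s+1}^{1/2}+V_{s+1}^{1/2}\Pi_s^\perp V_{s+1}^{1/2}.
\]
The second term has norm $\op{\Pi_s^\perp V_{s+1}\Pi_s^\perp}\le\op{\Pi_s^\perp V_s\Pi_s^\perp}$. By the definition of $\Omega^{s+1}$ and Lemma~\ref{lem:cols}, the first term has trace
\[
\int_{\Omega^{s+1}}R\,z'\Pi_sz\,d\mu\le k_s\tau_0 .
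\]
Its eigenvalue of index $k_{s+1}+1>k_s/2$ is therefore at most $2\tau_0$. Weyl's inequality gives
\[
y_{s+1}\le2\tau_0+\frac{1+\zeta}{1-\zeta}\,y_s .
\]
As $L\le2\ell$, we have $\{(1+\zeta)/(1-\zeta)\}^L\le e^{4/7}<2$. Hence $y_L\le2(2L+1)\tau_0\le\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
The summands $Z_i$ of $Z$ have norm at most $B\sqrt{m/\kappa}/n_0$. By Lemma~\ref{lem:rows}, $\sum\E Z_iZ_i'\preceq(\tau/n_0)I$. The matrix $\sum\E Z_i'Z_i$ is diagonal, and by Lemma~\ref{lem:cols} its entries are at most $\gamma m/(\kappa n_0)$. Thus (\ref{bern}), (\ref{sizes}) and (\ref{omega}) give
\[
r\op{Z-\E Z}^2\le Cr\Bigl\{\frac{\ell(\tau+\gamma m/\kappa)}{n_0}+\frac{\ell^2B^2m}{\kappa n_0^2}\Bigr\}
\le C\gamma q\,(\ell^5\omega+\ell^9\omega^2)\le\gamma q\le\eps^2\Delta^2 .
\]

The summands of $\hat\Sigma$ are positive semidefinite, and their means add up to $\Sigma\preceq I$. Since $|\TT|>q$, their norms are at most $b=m/(\kappa n_0|\TT|)\le12\ell^2\omega$. Applying (\ref{bern}) with $w=b$ gives $\op{\hat\Sigma-\Sigma}\le\eps$.
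\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alman, J. and Williams, R. (2017). Probabilistic rank and matrix rigidity. In \textit{Proc.\ 49th ACM Symposium on Theory of Computing}.

Bandeira, A. S., Kunisky, D. and Wein, A. S. (2020). Computational hardness of certifying bounds on constrained PCA problems. In \textit{Innovations in Theoretical Computer Science}.

Blum, A., Frieze, A., Kannan, R. and Vempala, S. (1998). A polynomial-time algorithm for learning noisy linear threshold functions. \textit{Algorithmica} \textbf{22} 35--52.

Boursier, E., Konobeev, M. and Flammarion, N. (2022). Trace norm regularization for multi-task learning with scarce data. In \textit{Conference on Learning Theory}.

Cand\`es, E. J. and Recht, B. (2009). Exact matrix completion via convex optimization. \textit{Found.\ Comput.\ Math.} \textbf{9} 717--772.

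Chen, Y., Chi, Y., Fan, J., Ma, C. and Yan, Y. (2020). Noisy matrix completion: Understanding statistical guarantees for convex relaxation via nonconvex optimization. \textit{SIAM J.\ Optim.} \textbf{30} 3098--3121.

Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2019). Robust estimators in high dimensions without the computational intractability. \textit{SIAM J.\ Comput.} \textbf{48} 742--864.

Ding, S., Du, F. and Fang, C. (2026). Near-optimal and efficient first-order algorithm for multi-task learning with shared linear representation. arXiv:2605.00473.

Dong, Y., Hopkins, S. B. and Li, J. (2019). Quantum entropy scoring for fast robust mean estimation and improved outlier detection. In \textit{Advances in Neural Information Processing Systems} \textbf{32}.

Dunagan, J. and Vempala, S. (2004). Optimal outlier removal in high-dimensional spaces. \textit{J.\ Comput.\ System Sci.} \textbf{68} 335--373.

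Fan, J., Wang, W. and Zhu, Z. (2021). A shrinkage principle for heavy-tailed data: High-dimensional robust low-rank matrix recovery. \textit{Ann.\ Statist.} \textbf{49} 1239--1266.

Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.

Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents: Efficient estimation, covariate rescaling, and computational-statistical gaps. In \textit{Conference on Learning Theory}.

Kelner, J. A., Li, J., Liu, A., Sidford, A. and Tian, K. (2023). Matrix completion in almost-verification time. arXiv:2308.03661.

Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. \textit{Bernoulli} \textbf{20} 282--303.

Koltchinskii, V., Lounici, K. and Tsybakov, A. B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \textit{Ann.\ Statist.} \textbf{39} 2302--2329.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \textit{Theory Probab.\ Appl.} \textbf{35} 454--466.

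Negahban, S. and Wainwright, M. J. (2012). Restricted strong convexity and weighted matrix completion: Optimal bounds with noise. \textit{J.\ Mach.\ Learn.\ Res.} \textbf{13} 1665--1697.

Rohde, A. and Tsybakov, A. B. (2011). Estimation of high-dimensional low-rank matrices. \textit{Ann.\ Statist.} \textbf{39} 887--930.

Tripuraneni, N., Jin, C. and Jordan, M. I. (2021). Provable meta-learning of linear representations. In \textit{International Conference on Machine Learning}.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found.\ Comput.\ Math.} \textbf{12} 389--434.

Yan, H., Cao, Y., Tong, Y., Zhang, Q., Lu, C., Hu, X. and Zhou, B. (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

Zhang, Y., Wainwright, M. J. and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \textit{Conference on Learning Theory}.

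\endgroup
\end{document}
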